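\documentclass[12pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\HQ}{H^\infty(\bD_Q)}
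\newcommand{\CZ}{\bC\langle Z\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\bmat}[1]{\begin{bmatrix} #1 \end{bmatrix}}

\begin{document}

\title{Cyclicity of stable matrix free polynomials via finite-dimensional compressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sampat and Tornes proved that a square matrix of free polynomials is weak-* cyclic over a non-commutative (NC) operator unit ball exactly when all of its values on the ball are invertible. We give a short, self-contained proof. A functional that witnesses non-cyclicity is carried by a countable direct sum of points of the ball, and one finite-dimensional compression of this sum is a point of the open ball at which the polynomial is singular. No factorization, linearization or spectral radius is needed.

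The same argument applies to rectangular matrices and yields a one-sided weak-* Nullstellensatz. We also give short derivations of the two companion results of Sampat and Tornes, on NC rational functions and on the free Neuwirth--Ginsberg--Newman inequality.
\end{abstract}

\maketitle

\section{Introduction}

Here is a way to see that the multiples of $1-z$ are weak-* dense in $H^\infty(\bD)$, where $\bD$ is the unit disk. Every weak-* continuous functional $\varphi$ is an absolutely convergent combination of evaluations at points $z_i\in\bD$ (see \cite{BSZ}). In other words,
\[
\varphi(f)=\langle f(S)\xi,\eta\rangle,\qquad S=\diag(z_1,z_2,\dots),\quad \xi,\eta\in\ell^2.
\]
Suppose that $\varphi$ kills the multiples of $1-z$. Then $\eta$ is orthogonal to the invariant subspace $\cM=\overline{\{g(S)(I-S)\xi : g\in H^\infty(\bD)\}}$. If $\Pi$ is the orthogonal projection onto $\cM^\perp$, then $v=\Pi\xi$ satisfies
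\[
v=\Pi S\xi=\Pi Sv.
\]
But $S$ strictly shortens every non-zero vector, even if $\|S\|=1$. Hence $v=0$, so $\xi\in\cM$ and $\varphi=0$. The purpose of this article is to show that this argument works for every stable matrix of polynomials in freely non-commuting variables.

\subsection{Cyclic polynomials}

Neuwirth, Ginsberg and Newman \cite{NGN} proved that a polynomial $P$ without zeros in the polydisk is cyclic in the Hardy space. Their tool, the \emph{NGN inequality}, is a bound on $P(z)/P(rz)$ that is uniform in $0\le r<1$. In smaller spaces the boundary zeros matter as well; see \cite{Sampat} for recent results.

In free variables, the cyclic polynomials and rational functions in the Hardy space of the row-ball were determined by Jury, Martin and Shamovich \cite{JMS}. Arora, Augat, Jury and Sargent \cite{AAJS} gave a quantitative proof for matrix polynomials. They linearize the polynomial, put the resulting pencil in block triangular form, and use the joint spectral radius to make the diagonal blocks contractive.

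Sampat and Tornes \cite{ST} then solved the weak-* problem on every NC operator ball. They factor the polynomial into atoms \cite{Cohn} and replace each atom by an irreducible pencil \cite{HKV}. The pencil is made contractive using the spectral radius theorems of Shalit and Shamovich \cite{ShSh}, which rest on duality for the Haagerup tensor product and on Paulsen's similarity theorem. This leads to an NGN inequality for atoms, with which the factors are removed one at a time. Our proof of their theorem uses none of these steps.

\subsection{Free analysis}

We use the conventions of \cite{ST}; a general reference is \cite{KVV-book}.

\subsubsection*{\textbf{NC notation}}
Fix linearly independent bounded operators $Q_1,\dots,Q_d$ on a Hilbert space $\cH$ of any dimension. For a $d$-tuple $X$ of matrices or operators, put $Q(X):=\sum_j Q_j\otimes X_j$. The associated \emph{NC operator ball} is
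\[
\bD_Q:=\bigsqcup_{n\in\bN}\bD_Q(n),\qquad \bD_Q(n):=\{X\in M_n^d : \|Q(X)\|<1\}.
\]
Operators on a finite-dimensional Hilbert space are identified with matrices through an orthonormal basis. We write $\CZ$ for the free polynomials in $Z_1,\dots,Z_d$, and $E_{ab}$ for matrix units. If $w=w_1\cdots w_p$ is a word in $\{1,\dots,d\}$, then $|w|:=p$ and $X^w:=X_{w_1}\cdots X_{w_p}$, with $X^\emptyset:=I$.

\subsubsection*{\textbf{NC function algebras}}
A function $f$ on $\bD_Q$ is \emph{graded} if it maps each $\bD_Q(n)$ into $M_n$. The algebra $\HQ$ consists of the graded functions with $\|f\|_Q:=\sup_{X\in\bD_Q}\|f(X)\|<\infty$ that satisfy
\begin{equation}\label{eq:NC}
f(X\oplus Y)=f(X)\oplus f(Y)\quad\text{and}\quad f(W^{-1}XW)=W^{-1}f(X)W
\end{equation}
whenever the arguments lie in $\bD_Q$; here $W$ is an invertible matrix. Let $\cX(\bD_Q)$ be the norm-closed span in $\HQ^*$ of the functionals
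\begin{equation}\label{eq:eval}
f\mapsto\langle f(X)x,y\rangle,\qquad X\in\bD_Q(n),\quad x,y\in\bC^n,\quad n\in\bN.
\end{equation}
The \emph{canonical weak-* topology}, introduced by Sampat and Shalit \cite{SaSh}, is $\sigma(\HQ,\cX(\bD_Q))$. Matrices over $\HQ$ carry the entrywise weak-* topology, as in \cite[Section 4.1]{ST}.

We call $F\in M_k(\HQ)$ \emph{left cyclic} if $\{GF : G\in M_k(\HQ)\}$ is weak-* dense in $M_k(\HQ)$, and \emph{right cyclic} if the products $FG$ are dense. We call it \emph{$Q$-stable} if $F(X)$ is invertible for every $X\in\bD_Q$.

\subsection{Main results}

Throughout, the ball $\bD_Q$ and the matrix sizes are arbitrary.

\subsubsection*{\textbf{Section \ref{sec:poly}}}
Our main goal is a new proof of the following theorem, which is \cite[Theorem B]{ST}.

\begin{mainthm}[Sampat--Tornes]\label{thm:A}
For $P\in M_k(\CZ)$, left cyclicity, right cyclicity and $Q$-stability are equivalent.
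\end{mainthm}

The proof uses Lemmas \ref{lem:functional}, \ref{lem:strict} and \ref{lem:model}, and otherwise only basic functional analysis. Two of its ideas are borrowed. Passing from an annihilating functional to an invariant subspace of a direct sum is a standard device in operator algebra theory. Cutting a quotient down to the span of finitely many monomials is the idea behind Bergman's Nullstellensatz for the free algebra, published by Helton and McCullough \cite{HM}; see also \cite{HMP}, and \cite{HKM} for compressions that preserve a linear matrix inequality. What connects them to cyclicity is the observation that the compression lies in the \emph{open} ball (Lemma \ref{lem:strict}), so that boundary zeros never need to be examined. In contrast with \cite{AAJS,ST}, we obtain no explicit approximants.

The argument does not need $P$ to be square. It gives the following weak-* analogue of Bergman's theorem, which covers the non-square case left open in \cite[Section 6.2]{ST}.

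\begin{mainthm}\label{thm:B}
Let $P\in M_{l\times k}(\CZ)$, and let $[P]_m$ be the weak-* closure of $\{GP : G\in M_{m\times l}(\HQ)\}$.
\begin{enumerate}
\item A polynomial $R\in M_{m\times k}(\CZ)$ lies in $[P]_m$ if and only if $\ker P(X)\subseteq\ker R(X)$ for all $X\in\bD_Q$.
\item $[P]_m=M_{m\times k}(\HQ)$ if and only if $P(X)$ is injective for all $X\in\bD_Q$.
\end{enumerate}
\end{mainthm}

\subsubsection*{\textbf{Section \ref{sec:rational}}}
Another compression removes the spectral radius from the proof of \cite[Theorem C]{ST}.

\begin{mainthm}[Sampat--Tornes]\label{thm:C}
Let $\fr$ be a $k\times k$ matrix of NC rational functions whose domain contains $s\bD_Q$ for some $s>1$. Then $\fr\in M_k(\HQ)$, and left cyclicity, right cyclicity and $Q$-stability of $\fr$ are equivalent.
\end{mainthm}

The NGN inequality for atoms \cite[Theorem A]{ST} is no longer needed for these results, but it is of independent interest. We give a short separate proof of it in Section \ref{subsec:NGN}.

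\section{Preliminaries}

The only preparation we need is a concrete form for weak-* continuous functionals.

\begin{definition}
A \emph{diagonal tuple} is a countable direct sum $S=\bigoplus_i X^{(i)}$ of points $X^{(i)}\in\bD_Q(n_i)$, with repetitions allowed. It acts on $\cK=\bigoplus_i\bC^{n_i}$. For $f\in\HQ$ we put $f(S):=\bigoplus_i f(X^{(i)})$.
\end{definition}

The map $f\mapsto f(S)$ is a contractive unital homomorphism that sends $Z_j$ to $S_j$. Applying it entrywise to $F\in M_{m\times k}(\HQ)$ gives an operator $F(S):\cK^k\to\cK^m$.

\begin{lemma}\label{lem:functional}
A linear functional $\varphi$ on $M_{m\times k}(\HQ)$ is weak-* continuous if and only if there are a diagonal tuple $S$ and vectors $\xi\in\cK^k$, $\eta\in\cK^m$ such that
\begin{equation}\label{eq:functional}
\varphi(F)=\langle F(S)\xi,\eta\rangle\quad\text{for all }F.
\end{equation}
\end{lemma}

\begin{proof}
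Functionals of the form \eqref{eq:functional} can be added by taking direct sums, so we may work entry by entry and assume $m=k=1$. By the Cauchy--Schwarz inequality, \eqref{eq:functional} is a norm-convergent series of functionals \eqref{eq:eval}, so it lies in $\cX(\bD_Q)$.

For the converse, let $\cT$ be the Banach space of graded functions $t$ on $\bD_Q$ with $\sum_X\|t(X)\|_1<\infty$, where $\|\cdot\|_1$ is the trace norm. Under the pairing $\sum_X\Tr(f(X)t(X))$, its dual is the space of all bounded graded functions. Each equation in \eqref{eq:NC} involves at most three points, so $\HQ$ is $\sigma(\cT^*,\cT)$-closed. Thus $\HQ=(\cT/\cN)^*$, where $\cN$ is its pre-annihilator. Since the Banach space $\cT/\cN$ is closed in its bidual, the functionals given by elements of $\cT$ form a norm-closed subspace of $\HQ^*$. This subspace contains the functionals \eqref{eq:eval}, and hence all of $\cX(\bD_Q)$.

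So each $\varphi\in\cX(\bD_Q)$ is given by some $t\in\cT$. The singular value decompositions of the countably many non-zero matrices $t(X)$ yield
\[
\varphi(f)=\sum_i s_i\langle f(X^{(i)})x_i,y_i\rangle,
\]
with unit vectors $x_i,y_i$ and summable $s_i\ge0$. Take $\xi=(\sqrt{s_i}\,x_i)_i$ and $\eta=(\sqrt{s_i}\,y_i)_i$.
\end{proof}

\begin{remark}\label{rem:mult}
For fixed $G$ and $H$ we have $\varphi(GFH)=\langle F(S)H(S)\xi,G(S)^*\eta\rangle$. Hence $F\mapsto GFH$ is weak-* continuous.
\end{remark}

\section{Cyclicity of matrix free polynomials}\label{sec:poly}

\subsection{Finite-dimensional compressions}

Let $S=\bigoplus_iX^{(i)}$ be a diagonal tuple on $\cK$. Its \emph{compression} to a closed subspace $\cV$ is the tuple $Y$ with $Y_j=\Pi_\cV S_j|_\cV$, where $\Pi_\cV$ is the orthogonal projection onto $\cV$. Although $\|Q(S)\|$ may equal $1$, we have the following.

\begin{lemma}\label{lem:strict}
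The compression $Y$ of $S$ to a non-zero finite-dimensional subspace $\cV$ lies in $\bD_Q$.
\end{lemma}

\begin{proof}
Let $D:=\bigoplus_i\|Q(X^{(i)})\|\,I_{n_i}$. Then $\|Dx\|<1$ for each unit vector $x\in\cK$. The unit sphere of $\cV$ is compact, so $\|D|_\cV\|<1$. For $h\in\cH\otimes\cV$ we have
\[
\|Q(Y)h\|\le\|Q(S)h\|\le\|(I\otimes D)h\|\le\|D|_\cV\|\,\|h\|,
\]
where the middle inequality holds separately in each summand $\cH\otimes\bC^{n_i}$.
\end{proof}

\begin{lemma}\label{lem:model}
Let $\cM\subseteq\cK$ be a closed subspace invariant under $S_1,\dots,S_d$, let $\xi\in\cK^k\setminus\cM^k$, and let $N\in\bN$. Then there are $Y\in\bD_Q$ and a vector $v\ne0$ such that
\[
P(Y)v=0\iff P(S)\xi\in\cM^l
\]
for every $l$ and every $P\in M_{l\times k}(\CZ)$ of degree at most $N$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\cM^\perp$. Invariance of $\cM$ means that $\Pi S_j\Pi=\Pi S_j$. Put
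\[
\cV:=\spn\{\Pi S^w\xi_b : |w|\le N,\ 1\le b\le k\},\qquad v:=(\Pi\xi_1,\dots,\Pi\xi_k)\in\cV^k.
\]
Then $v\neq0$, and the compression $Y$ of $S$ to $\cV$ lies in $\bD_Q$ by Lemma \ref{lem:strict}. Since $\Pi_\cV=\Pi_\cV\Pi$, for $|w|<N$ we have
\[
Y_j\,\Pi S^w\xi_b=\Pi_\cV\,\Pi S_j\Pi\,S^w\xi_b=\Pi_\cV\,\Pi S_jS^w\xi_b=\Pi S_jS^w\xi_b.
\]
By induction, $Y^wv_b=\Pi S^w\xi_b$ whenever $|w|\le N$. Therefore $P(Y)v$ is obtained by applying $\Pi$ to each component of $P(S)\xi$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:A}}

If $P$ is not $Q$-stable, then $P(Y)v=0$ for some $Y\in\bD_Q$ and $v\ne0$. The weak-* continuous functional $F\mapsto\langle F(Y)v,v\rangle$ kills every $GP$ but not $I$, so $P$ is not left cyclic.

Conversely, suppose that $P$ is not left cyclic. By the Hahn--Banach theorem, some weak-* continuous functional $\varphi\ne0$ kills every $GP$. Write $\varphi(F)=\langle F(S)\xi,\eta\rangle$ as in Lemma \ref{lem:functional}, and let
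\begin{equation}\label{eq:M}
\cM:=\overline{\spn}\{g(S)\zeta : g\in\HQ,\ \zeta\text{ is a component of }P(S)\xi\}.
\end{equation}
This subspace is invariant under every $g(S)$, and $P(S)\xi\in\cM^k$. Taking $G=gE_{ab}$ gives
\[
0=\varphi(GP)=\langle g(S)(P(S)\xi)_b,\eta_a\rangle,
\]
so $\eta\perp\cM^k$. If $\xi$ were in $\cM^k$, then so would be every $F(S)\xi$, and $\varphi$ would vanish. Hence $\xi\notin\cM^k$, and Lemma \ref{lem:model} with $N\ge\deg P$ provides $Y\in\bD_Q$ and $v\ne0$ such that $P(Y)v=0$. Thus $P$ is not $Q$-stable.

For right cyclicity, put $Q^\dagger(Z):=\sum_jQ_j^*Z_j$ and $F^\dagger(X):=F(X_1^*,\dots,X_d^*)^*$. The map $F\mapsto F^\dagger$ is a conjugate-linear isometry of $M_k(\HQ)$ onto $M_k(H^\infty(\bD_{Q^\dagger}))$. It matches the functionals \eqref{eq:eval} for the two balls up to complex conjugation, so it is a weak-* homeomorphism. It also reverses products, and preserves polynomials and stability. Hence $P$ is right cyclic if and only if $P^\dagger$ is left cyclic, and the case already proved applies. \qed

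\subsection*{Proof of Theorem \ref{thm:B}}

If $P(Y)v=0$ with $Y\in\bD_Q$, then $F(Y)v=0$ for all $F\in[P]_m$, by weak-* continuity of evaluation at $Y$. This proves the ``only if'' part of (1). It also proves that of (2), since a vector killed by all the constant functions $E_{ab}$ is zero.

Now let $R\in M_{m\times k}(\HQ)\setminus[P]_m$. Choose a functional \eqref{eq:functional} that kills $[P]_m$ but not $R$, and define $\cM$ by \eqref{eq:M}. As before, $P(S)\xi\in\cM^l$ and $\eta\perp\cM^m$. Hence $R(S)\xi\notin\cM^m$, and so $\xi\notin\cM^k$. Lemma \ref{lem:model} gives $Y\in\bD_Q$ and $v\neq0$ with $P(Y)v=0$, which proves (2). If $R$ is a polynomial and we take $N\ge\max\{\deg P,\deg R\}$, the lemma also gives $R(Y)v\ne0$, which proves (1). \qed

\section{Cyclicity of NC rational functions}\label{sec:rational}

A \emph{monic pencil} of size $m$ is a polynomial $L=I-\sum_jA_jZ_j$ with $A_j\in M_m$. We use the standard realization theorem \cite{KVV-sing,Volcic}: if $\fr$ is an NC rational function with $0\in\dom\fr$, then there are a monic pencil $L$ and constant vectors $b,c$ such that $L$ is invertible at each point of $\dom\fr$ and $\fr=b^*L^{-1}c$ there. The domain of a matrix of NC rational functions is the intersection of the domains of its entries. Taking the direct sum of their pencils gives the same statement for a $k\times k$ matrix $\fr$, with $b,c\in M_{m\times k}$.

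The next lemma is known (see \cite[Corollary 3.2]{ShSh}). We prove it by compression.

\begin{lemma}\label{lem:pencil}
If a monic pencil $L$ of size $m$ is invertible at each point of $s\bD_Q$ for some $s>1$, then $L^{-1}\in M_m(\HQ)$.
\end{lemma}

\begin{proof}
Only boundedness is in question. Let $C$ be the maximum of $\|L(Y)^{-1}\|$ over the compact set $\bigsqcup_{p\le m}\{Y\in M_p^d : \|Q(Y)\|\le1\}$. Given $X\in\bD_Q(n)$ and $0\ne v\in(\bC^n)^m$, let $Y$ be the compression of $X$ to $\cV=\spn\{v_1,\dots,v_m\}$. Then $Y$ belongs to this compact set. As $L$ has degree at most one, $L(Y)v$ is the projection of $L(X)v$ onto $\cV^m$. Thus $\|v\|\le C\|L(Y)v\|\le C\|L(X)v\|$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:C}}

Write $\fr=b^*L^{-1}c$ as above. By Lemma \ref{lem:pencil}, $L^{-1}$ and $\fr$ are bounded on $\bD_Q$. Cyclicity on either side implies stability exactly as in Theorem \ref{thm:A}. For the converse we use a Schur complement, as do Sampat and Tornes, who credit this reduction to Arora:
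\[
P:=\bmat{L&c\\-b^*&0}=\bmat{L&0\\-b^*&I}\bmat{I&0\\0&\fr}\bmat{I&L^{-1}c\\0&I}.
\]
The first and last factors are invertible in $M_{m+k}(\HQ)$. If $\fr$ is $Q$-stable, then so is the polynomial $P$, which is therefore left and right cyclic by Theorem \ref{thm:A}. By Remark \ref{rem:mult}, the same is true of $I\oplus\fr$. The lower right corners of $G(I\oplus\fr)$ and $(I\oplus\fr)G$ are $G_{22}\fr$ and $\fr G_{22}$, so $\fr$ is left and right cyclic. \qed

\section{Concluding remarks}

\subsection{NGN-type bounds using traces}\label{subsec:NGN}

Nothing above depends on this subsection. An \emph{atom} is a non-invertible element of $M_k(\CZ)$ that is neither a zero divisor nor a product of two non-invertible elements. We write $P^{(r)}(X):=P(rX)$.

\begin{proposition}[{\cite[Theorem A]{ST}}]
If $P$ is a $Q$-stable atom, then $\|(P^{(r)})^{-1}P\|_Q$ and $\|P(P^{(r)})^{-1}\|_Q$ are bounded for $0\le r<1$.
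\end{proposition}

We keep the algebraic input of \cite{ST}, namely \cite[Lemma 4.2]{HKV}: if $P$ is an atom with $P(0)=I$, then
\begin{equation}\label{eq:HKV}
P\oplus I=F\,\big((I-T)\oplus I\big)\,G,\qquad T=\sum_jA_jZ_j,
\end{equation}
where $F$ and $G$ are polynomial matrices with polynomial inverses, the identity summands have suitable sizes, and $A_1,\dots,A_d$ generate a full matrix algebra $M_m$. The similarity theory of \cite{ShSh} is replaced by the classical trace argument for irreducible matrix semigroups, which goes back to Burnside (see \cite{RR}). The cyclic block matrix below is also a standard device; a related construction appears in \cite{Tornes}.

\begin{proof}
Since $\|P-P^{(r)}\|_Q=O(1-r)$, it is enough to show that $\|(P^{(r)})^{-1}\|_Q=O((1-r)^{-1})$. For this we may assume $P(0)=I$. By \eqref{eq:HKV} and the Neumann series for $(I-rT)^{-1}$, it suffices to prove that $\sup_q\|T^q\|_Q<\infty$.

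The pencil $I-T$ is $Q$-stable, and $X/\lambda\in\bD_Q$ whenever $X\in\bD_Q$ and $|\lambda|\ge1$. So all eigenvalues of $T(X)$ lie in $\bD$. The same holds for every product
\begin{equation}\label{eq:product}
T(X^{(1)})\cdots T(X^{(p)}),\qquad X^{(1)},\dots,X^{(p)}\in\bD_Q(n).
\end{equation}
Indeed, let $Y_j:=\sum_iX_j^{(i)}\otimes E_{i,i+1}$, with indices modulo $p$. Then $\|Q(Y)\|=\max_i\|Q(X^{(i)})\|<1$, and $T(Y)^p$ is block diagonal with \eqref{eq:product} as one of its blocks.

Fix $0<\varepsilon<1/\max_j\|Q_j\|$. Let $X\in\bD_Q(n)$ and let $x\in\bC^n$ be a unit vector. The tuple with $\varepsilon xx^*$ in position $j$ and zeros elsewhere lies in $\bD_Q(n)$, and $T$ takes the value $\varepsilon A_j\otimes xx^*$ there. Hence, for each non-empty word $w$, the matrix $\varepsilon^{|w|}(A^w\otimes xx^*)T(X)^q$ has the form \eqref{eq:product}. Its rank is at most $m$, so
\[
\big|\Tr\big((A^w\otimes xx^*)T(X)^q\big)\big|\le m\,\varepsilon^{-|w|}.
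\]
The matrices $A^w$ with $w\ne\emptyset$ span an ideal of $M_m$. It is non-zero because $P$ is not invertible, so it is all of $M_m$. Expanding each $E_{ba}$ in finitely many of these matrices, we find a constant $C$, independent of $n$, $X$, $x$ and $q$, such that
\[
\big|\langle (T^q)_{ab}(X)x,x\rangle\big|=\big|\Tr\big((E_{ba}\otimes xx^*)T(X)^q\big)\big|\le C.
\]
The norm of a matrix is at most twice its numerical radius, so $\|T^q\|_Q\le2mC$.
\end{proof}

\subsection{Open questions}

The degree bound in Lemma \ref{lem:model} is what makes $\cV$ finite-dimensional. Some such restriction is necessary, since a non-constant singular inner function on $\bD$ is stable but not cyclic. In particular, our argument does not decide the question from \cite[Section 6.2]{ST} of whether every bounded $Q$-stable NC rational function is cyclic. It also leaves the following open.

\begin{problem}
For polynomial $P$, does Theorem \ref{thm:B}(1) hold for all $R\in M_{m\times k}(\HQ)$?
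\end{problem}

\end{document}
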